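\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\pic}{{\rm Pic}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}}{\hfill$\Box$\par\medskip}

\newtheorem{imain}{Theorem}
\newtheorem{main}{Theorem}[section]
\newtheorem{question}[main]{Question}
\newtheorem{prop}[main]{Proposition}
\newtheorem{lemma}[main]{Lemma}
\newtheorem{defi}[main]{Definition}

\title{On solvable normal subgroups of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct a smooth projective surface whose fundamental group has a finitely generated solvable normal subgroup that is not virtually nilpotent. Thus Delzant's theorem on solvable K\"ahler groups does not extend to finitely generated normal subgroups. More generally, for every projective group $\Pi$ we realize a nilpotent-by-$\Pi$ group which maps onto $\Z\wr\Pi$ as the finitely generated kernel of a surjection from a projective group to a surface group. In the opposite direction, we prove that finitely presented solvable normal subgroups of projective groups are virtually nilpotent.
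\end{abstract}

\section{Introduction}

\noindent Let $\Gamma$ be a \textit{K\"ahler group}, that is, the fundamental group of a compact K\"ahler manifold. We call $\Gamma$ \textit{projective} when the manifold can be chosen projective, in which case it can be chosen to be a surface. Consider a short exact sequence
\begin{equation}\label{ses}
1\longrightarrow G\longrightarrow\Gamma\longrightarrow Q\longrightarrow 1
\end{equation}
with $G$ finitely generated. Many restrictions on $\Gamma$ are known (see~\cite{ABCKT}), and one would like to know which of them are inherited by $G$. Nicol\'as~\cite{Nic} studied this problem for actions on trees. He showed that certain free products and certain non-solvable Baumslag--Solitar groups cannot occur as $G$, by extending an action of $G$ to a finite index subgroup of $\Gamma$ and applying the theorem of Gromov and Schoen. When $Q$ is a surface group, the sequence \eqref{ses} comes from a holomorphic fibration (see~\cite{Cat}). Restrictions in that case were found by Kapovich~\cite{Kap} and Arapura~\cite{Ara}.

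Here we consider the problem for solvable groups. After work of Arapura and Nori~\cite{AN}, Campana and Brudnyi, it was proved by Delzant~\cite{Del} that a solvable K\"ahler group is virtually nilpotent. Our first result says that this fails for finitely generated normal subgroups.

\begin{imain}\label{A}
There is a smooth complex projective surface whose fundamental group has a finitely generated solvable normal subgroup that maps onto $\Z\wr\Z^2$. In particular, this subgroup is not virtually nilpotent.
\end{imain}

Here $A\wr\Pi=(\bigoplus_\Pi A)\rtimes\Pi$ is the restricted wreath product. Theorem~\ref{A} is the case $\Pi=\Z^2$ of the following statement.

\begin{imain}\label{B}
Let $\Pi$ be a projective group. There is a short exact sequence \eqref{ses} in which $\Gamma$ is projective, $Q$ is the fundamental group of a closed surface of genus at least $2$, and $G$ is a finitely generated group with a normal subgroup $N$ such that
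\begin{enumerate}
\item $N$ is nilpotent of class at most $2$ and $G/N\cong\Pi$;
\item $G/[N,N]\cong\Z^r\wr\Pi$ for some $r\geq1$.
\end{enumerate}
\end{imain}

For $\Pi=\Z^2$, the group $G$ is the solvable radical of $\Gamma$. It satisfies $H^1(G,\C_\psi)\neq0$ for all $\psi$ in a two-dimensional torus of characters. For a K\"ahler group such a torus would come from a fibration over a hyperbolic orbifold, whereas $G$ has no non-Abelian free subgroup.

The next result shows that wreath products cannot be avoided in Theorem~\ref{A}, and that Delzant's theorem does hold for finitely presented normal subgroups.

\begin{imain}\label{C}
Let $G$ be a finitely generated normal subgroup of a projective group. Suppose that $G$ has no non-Abelian free subgroup and has a solvable quotient which is not virtually nilpotent. Then a finite index subgroup of $G$ maps onto $(\Z/p\Z)\wr\Z$ for some prime $p$, and $G$ is not finitely presented.

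In particular, a finitely presented solvable normal subgroup of a projective group is virtually nilpotent.
\end{imain}

Finally, the wreath product $\Z^r\wr\Z^2$ itself is never normal in a K\"ahler group. So one cannot ask for $N$ to be Abelian in Theorem~\ref{B}, and our solvable examples have derived length exactly $3$.

\begin{imain}\label{D}
A finitely generated metabelian normal subgroup of a K\"ahler group does not map onto $\Z\wr\Z$.
\end{imain}

According to a recent preprint of Jiang and Li~\cite{JL}, every K\"ahler group is projective. We do not use this result. With it, one may read ``K\"ahler'' for ``projective'' in Theorems~\ref{B} and~\ref{C}.

The earlier work closest to Theorem~\ref{B} is that of Bogomolov and Katzarkov~\cite{BK}, from whom we take the idea of producing kernels in \eqref{ses} by killing powers of vanishing cycles in a family of curves. In general such kernels are groups of Burnside type whose structure is unknown. We use curves with many marked points, and we impose at their collisions the relations satisfied by plane rotations of order $6$. The link between cusps and sixth roots of unity goes back to Zariski. Our main point is that these local relations force nilpotency. The proof has the flavour of the classical proof that $K_2$ is central in the Steinberg group. Commutation relations between disjoint arcs are also exploited in the work of Moishezon and Teicher on branch curves (see~\cite{ADKY}). The proof of Theorem~\ref{C} starts, as Delzant's does, from a theorem of Groves. It then uses Galois actions, following Arapura and Nori~\cite{AN} and Esnault and Kerz~\cite{EK}.

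A minimal action of our groups $G$ on a tree with no fixed end and no invariant line factors through $\Pi$. So our examples do not settle the following question.

\begin{question}
Let $G$ be a finitely generated normal subgroup of a K\"ahler group, acting minimally on a tree with no fixed end and no invariant line. Does the action factor through a Fuchsian group?
\end{question}

The text is organized as follows. Section~\ref{s2} contains the group theory needed for the construction. In Section~\ref{s3} we build the family of curves and prove Theorem~\ref{B}. Theorems~\ref{C} and~\ref{D} are proved in Section~\ref{s4}, which is independent of the other two.

\section{Quotients of punctured surface groups}\label{s2}

{\bf Notations.} Let $\zeta=e^{i\pi/3}$, $\mu=\langle\zeta\rangle$ and $\Lambda=\Z[\zeta]$. Note that $\zeta^2-\zeta+1=0$, so $1-\zeta=-\zeta^2$ is a unit of $\Lambda$. Let $S$ be a closed oriented surface of genus $g\geq2$, let $P\subset S$ be a set of $n\geq16g$ points, and let $\pi=\pi_1(S\setminus P,*)$. A \textit{meridian} is an element of $\pi$ freely homotopic to a small positive loop around a point of $P$. We suppose given a homomorphism $\chi:\pi\to\mu$ that sends every meridian to $\zeta$.

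A \textit{$k$-disc} is a closed embedded disc in $S$ containing exactly $k$ points of $P$, all in its interior. Join these points to a boundary point by arcs in the disc that are otherwise disjoint, and join that point to $*$ by any path. We obtain meridians $x_1,\dots,x_k$, numbered so that $x_1\cdots x_k$ is the boundary of the disc. We call them a \textit{geometric basis} of the disc.

\subsection{A wreath product}

Let $\pi_1(S)\to\Pi$ be a surjective homomorphism. Together with $\chi$ it gives a surjection $\pi\to\mu\times\Pi$, written $w\mapsto\bar w$, with kernel $\pi_0$. Put
$$R=\Lambda[\Pi],\qquad M=\pi_0^{ab}\otimes_{\Z[\mu]}\Lambda .$$
Then $M$ is a left $R$-module and a quotient of $\pi_0$. Let $K$ be the kernel of $\pi_0\to M$ and let $W=\pi/K$. The next lemma is a form of the Magnus embedding.

\begin{lemma}\label{W}
Let $d=2g+n-2$. Then $M\cong R^d$ and $W\cong M\rtimes(\mu\times\Pi)$. Moreover:
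\begin{enumerate}
\item The kernel of $\chi$ in $W$ is isomorphic to $\Z^{2d}\wr\Pi$, and $W$ has trivial center.
\item If $\bar w=(\xi,1)$ with $\xi$ of order $e>1$, then $w^e=1$ in $W$.
\item Any two meridians $x,y$ satisfy $xyx=yxy$ in $W$.
\end{enumerate}
\end{lemma}

\begin{pf}
Choose a free basis $x_0,\dots,x_d$ of $\pi$ with $x_0$ a meridian. For $w\in W$ write $x_0wx_0^{-1}=aw$ with $a\in M$. If $b\in M$, then $bw$ commutes with $x_0$ if and only if $(1-\zeta)b=a$. Hence the centralizer of $x_0$ maps isomorphically onto $\mu\times\Pi$, which gives the splitting. Write $x_i=(a_i,\bar x_i)$, so that $a_0=0$. Since the $x_i$ generate $W$, the elements $a_1,\dots,a_d$ generate $M$ over $R$.

Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $R^d$ and let $\epsilon_0=0$. Define $\pi\to R^d\rtimes(\mu\times\Pi)$ by $x_i\mapsto(\epsilon_i,\bar x_i)$. This map induces an $R$-linear map $M\to R^d$, so it factors through $W$. It sends the centralizer of $x_0$ into the centralizer of $(0,\bar x_0)$, which is $\mu\times\Pi$. Thus $a_i\mapsto\epsilon_i$, and $a_1,\dots,a_d$ is a basis.

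The kernel of $\chi$ is $R^d\rtimes\Pi=\Z^{2d}\wr\Pi$. The center of $W$ lies in $\mu\times\Pi$, which acts faithfully on $R^d$. This proves (1). Assertion (2) follows from $1+\xi+\dots+\xi^{e-1}=0$. Finally, if $x$ and $y$ have components $a$ and $b$ in $M$, then $xyx$ has component $a+\zeta b+\zeta^2a=\zeta(a+b)$, which is symmetric in $a$ and $b$.
\end{pf}

\subsection{Rotations of order six}

\begin{defi}
A quotient $H$ of $\pi$ is \textit{Euclidean} if $\chi$ factors through $H$ and the following relations hold in $H$:
\begin{itemize}
\item $x^6=1$ for every meridian $x$;
\item $xyx=yxy$ and $(xy)^3=1$ for every geometric basis $x,y$ of a $2$-disc;
\item $(xyz)^2=1$ for every geometric basis $x,y,z$ of a $3$-disc.
\end{itemize}
\end{defi}

In the rest of Section~\ref{s2} we compute in a Euclidean quotient $H$.

\begin{lemma}\label{disc}
Let $x_1,\dots,x_k$ be a geometric basis of a $k$-disc. Then the group $A=\langle x_1,\dots,x_k\rangle\cap\ker\chi$ is Abelian. It has a $\Lambda$-module structure for which conjugation by each $x_i$ is multiplication by $\zeta$, and the elements $x_{i+1}x_i^{-1}$ generate this module.
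\end{lemma}

\begin{pf}
Let $x,y$ be a geometric basis of a $2$-disc, and put $a_j=x^j(yx^{-1})x^{-j}$ for $j\in\Z/6\Z$. Every relation below remains true when all indices are shifted. The relations $xyx=yxy$ and $(yx)^3=1$ read
$$a_1=a_0a_2,\qquad a_0a_2a_4=1.$$
Hence $a_{j+3}=a_j^{-1}$. Shifting the first relation by $3$ and inverting it gives $a_1=a_2a_0$. So $a_0$ and $a_2$ commute. They generate all the $a_j$, which therefore span an Abelian group on which conjugation by $x$ satisfies the equation of $\zeta$.

Now let $x,y,z$ be a geometric basis of a $3$-disc, and put $b_j=x^j(zx^{-1})x^{-j}$. The previous paragraph applies to the $b_j$ as well. The relation $(xyz)^2=1$ reads $a_1b_2a_4b_5=1$, so $a_1$ commutes with $b_2$. The relations $yzy=zyz$ and $(yz)^3=1$ read
$$a_0b_1a_2=b_0a_1b_2,\qquad a_0b_1a_2b_3a_4b_5=1.$$
Together they give $b_0a_1b_2b_0^{-1}a_1^{-1}b_2^{-1}=1$. As $b_2$ commutes with $b_0$ and $a_1$, we find that $a_1$ commutes with $b_0$. Thus $a_1$ commutes with all the $b_j$, and by shifting so does every $a_i$.

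Apply this to the triples $x_1,x_i,x_j$ with $1<i<j$. The conjugates of the $x_ix_1^{-1}$ by the powers of $x_1$ generate an Abelian normal subgroup of $\langle x_1,\dots,x_k\rangle$ contained in $\ker\chi$. The quotient is generated by $x_1$, and $x_1^6=1$, so this subgroup is $A$. The lemma follows.
\end{pf}

\begin{lemma}\label{outside}
Let $D$ be a $2$-disc with $*\in\partial D$, and let $A_D$ be its module as in Lemma~\ref{disc}. Let $\xi$ be a path outside the interior of $D$, going from $*$ to a point of $P\setminus D$ and otherwise avoiding $P$. Then the meridian $m(\xi)$ defined by $\xi$ normalizes $A_D$ and acts on it by $\zeta$.
\end{lemma}

\begin{pf}
Put $\xi$ in general position and argue by induction on its number of double points. If $\xi$ is embedded, apply Lemma~\ref{disc} to a regular neighborhood of $D\cup\xi$.

Otherwise, let $p$ be the last double point met along $\xi$. Let $\xi_1$ be the part of $\xi$ before its first passage through $p$, and let $\eta$ be the part after its second passage. Push the first strand along $\eta$ and over the endpoint of $\eta$. We get a path $\xi'$, and $m(\xi)$ is the conjugate of $m(\xi')$ by $m(\xi_1\eta)^{\pm1}$. Both $\xi'$ and $\xi_1\eta$ have fewer double points than $\xi$, so the induction hypothesis concludes.
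\end{pf}

\subsection{Nilpotency}

By an \textit{edge} we mean an embedded arc $e\subset S$ that joins two distinct points of $P$ and whose interior avoids $P$. A regular neighborhood of $e$ is a $2$-disc. We denote by $N_e$ the normal closure in $H$ of the module of this disc. It is the normal closure of $yx^{-1}$, for any geometric basis $x,y$.

\begin{lemma}\label{chain}
Let $e_1,e_2,e_3$ be the consecutive edges of an embedded path. Then
$$[N_{e_1},N_{e_3}]=1,\qquad [N_{e_1},N_{e_2}]=[N_{e_2},N_{e_3}],\qquad [N_{e_2},N_{e_2}]\subset[N_{e_1},N_{e_2}].$$
\end{lemma}

\begin{pf}
Extend the path to an embedded path $e_1,\dots,e_{n-1}$ through all of $P$, with regular neighborhood $D_0$. The statement does not depend on the base point, so we take $*\in\partial D_0$. Let $x_1,\dots,x_n$ be the geometric basis of $D_0$ adapted to the path, let $A$ be the module of $D_0$, and put $v_j=x_{j+1}x_j^{-1}\in A$. Then $N_{e_j}$ is the normal closure of $v_j$. Let $F\subset H$ be the image of the fundamental group of $S\setminus{\rm int}\,D_0$. Define
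$$T_j=\langle\, w(\Lambda v_j)w^{-1}\ ;\ w\in F\,\rangle,\qquad T=\langle T_1,\dots,T_{n-1}\rangle .$$
Note that $A\subset T$, and that $H$ is generated by $F$, $A$ and any one of the $x_i$.

\smallskip
\noindent\textit{Step 1. Elements commuting with $T_j$.}
Let $D_j\subset D_0$ be a $2$-disc with $*\in\partial D_j$ and geometric basis $x_j,x_{j+1}$. Let $H_j\subset H$ be the image of $\pi_1(S\setminus({\rm int}\,D_j\cup P))$. It contains $F$, the product $x_jx_{j+1}$, and the $x_i$ with $i\neq j,j+1$. Let $O_j$ be the intersection of $\ker\chi$ with the normal closure in $H_j$ of these $x_i$. By Lemma~\ref{outside}, $O_j$ centralizes $\Lambda v_j$. Since $F$ normalizes $O_j$, the group $O_j$ centralizes $T_j$.

The intersection $O_j\cap A$ is a submodule of $A$. It contains $v_i$ when $|i-j|\geq2$, so in that case $T_i\subset O_j$ and $[T_i,T_j]=1$. For $2\leq j\leq n-2$ it also contains
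$$f=x_{j+2}x_{j-1}^{-1},\qquad f'=(x_jx_{j+1})\,x_{j+2}\,(x_jx_{j+1})^{-1}x_{j-1}^{-1}.$$
Write $x_i=a_ix_1$ with $a_i\in A$, so that $v_i=a_{i+1}-a_i$. Then $f=v_{j-1}+v_j+v_{j+1}$ and
$$f'=\zeta^2a_{j+2}+(1-\zeta)(a_j+\zeta a_{j+1})-a_{j-1}=v_{j-1}+\zeta v_j+\zeta^2v_{j+1}.$$
Computing $\zeta f-f'$, we obtain
\begin{equation}\label{two}
v_{j-1}+v_j+v_{j+1}\in O_j\cap A,\qquad \zeta^2v_{j-1}+v_{j+1}\in O_j\cap A .
\end{equation}

\smallskip
\noindent\textit{Step 2. Commutators are central in $T$.}
Let $X_j$ be the set of commutators $[waw^{-1},w'bw'^{-1}]$ and of their inverses, where $w,w'\in F$, $a\in\Lambda v_j$ and $b\in\Lambda v_{j+1}$. By \eqref{two}, every element of $\Lambda v_{j-1}$ is congruent modulo $O_j\cap A$ to an element of $\Lambda v_{j+1}$, and conversely. Since $O_j$ is normalized by $F$ and centralizes $T_j$, we get $X_{j-1}=X_j$. So $X_1=\dots=X_{n-2}$. Given $i$, choose $j$ with $|i-j|\geq2$ and $|i-j-1|\geq2$. Then $T_i$ commutes with $X_j$. Hence all the $X_j$ lie in the center $Z(T)$.

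\smallskip
\noindent\textit{Step 3. Normal closures.}
Let $i\neq j,j+1$ and $w\in F$. By Lemma~\ref{outside}, $w^{-1}x_iw$ normalizes $\Lambda v_j$, so $x_i$ normalizes $T_j$. All the $x_i$ are congruent modulo $A\subset T$, so $T$ is normal in $H$. The group $T_jZ(T)$ is thus normalized by $F$ and by $x_i$. It is normalized by $T$ by Steps 1 and 2. It is therefore normal in $H$, and it contains $N_{e_j}$.

Consequently $O_j\cap A$ lies in the centralizer $Z_j$ of $N_{e_j}$, which is a normal subgroup of $H$. For $j=1$ this gives $N_{e_3}\subset Z_1$. For $j=2$, \eqref{two} gives $N_{e_1}Z_2=N_{e_3}Z_2$ and $N_{e_2}\subset N_{e_1}N_{e_3}Z_2$. The three assertions follow.
\end{pf}

\begin{prop}\label{nil}
Let $H$ be a Euclidean quotient of $\pi$, and let $N\subset H$ be the intersection of $\ker\chi$ with the subgroup generated by all meridians. Then $N$ is nilpotent of class at most $2$. Moreover, all meridians induce the same automorphism $\theta$ of $N^{ab}$, and $\theta^2-\theta+1=0$.
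\end{prop}

\begin{pf}
Choose an embedded bouquet $\mathscr G\subset S$ of $2g$ circles whose complement is an open disc containing $*$. As $n\geq16g$, we may assume that $\mathscr G$ is subdivided into a graph with vertex set $P$, with at least $8$ edges on each circle.

We first show that $N$ is equal to the product $N'$ of the groups $N_e$, for $e$ an edge of $\mathscr G$. Cutting $S$ along $\mathscr G$ gives a polygon, and each corner of the polygon defines a meridian. Two consecutive corners give a geometric basis for a neighborhood of the edge between them. So all these meridians have the same image $x$ in $H/N'$. The group $\pi$ is generated by the loops that cross $\mathscr G$ once, and each such loop conjugates a corner meridian to another one. Hence $x$ is central, and all meridians map to $x$. Since $x^6=1$ and $N'\subset N$, we get $N=N'$.

Any two paths of length $2$ in $\mathscr G$ can be joined by a sequence of such paths in which consecutive terms overlap in an embedded path of length $3$. By Lemma~\ref{chain}, the group $Z=[N_e,N_{e'}]$ is thus the same for all pairs of adjacent edges $e,e'$, and it contains every $[N_e,N_e]$. Two disjoint edges are the first and last edges of some embedded path of length $3$ in $S$, so the corresponding groups commute. Therefore $[N,N]=Z$. Every edge $e$ is disjoint from some pair of adjacent edges, so $N_e$ commutes with $Z$. Thus $Z$ is central in $N$.

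Two meridians differ by an element of $N$, so they act in the same way on $N^{ab}$. This group is generated by the images of modules of $2$-discs, on each of which $\theta^2-\theta+1$ vanishes.
\end{pf}

\section{K\"ahler extensions and families of curves}\label{s3}

\subsection{Applying the Lefschetz Theorem}

We use the Lefschetz Theorem in the following form~\cite[Part~II, \S5.1]{GM}. Let $X$ be a smooth connected locally closed subvariety of a projective space, and let $X'$ be a general linear section. Then $\pi_1(X')\to\pi_1(X)$ is surjective if $\dim X'=1$, and bijective if $\dim X'\geq2$.

\begin{lemma}\label{curve}
Let $V$ be an irreducible projective variety of dimension at least $2$. Let $V^\circ\subset V$ be a smooth dense Zariski open set, let $Z\subset V$ be a closed set of codimension at least $2$ containing the singular locus, and let $v$ be a smooth point of $V$. There is a morphism $\iota:B\to V$ from a smooth connected projective curve such that:
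\begin{enumerate}
\item $v\in\iota(B)$ and $\iota(B)\cap Z\subset\{v\}$;
\item $\iota$ meets each divisorial component of $V\setminus V^\circ$ transversally at some point other than $v$;
\item $\pi_1(\iota^{-1}(V^\circ))\to\pi_1(V^\circ)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{pf}
Take a general linear section of dimension $1$ of the blow-up of $V$ at $v$, and apply the theorems of Bertini and Lefschetz.
\end{pf}

Let $U$ be a smooth connected quasi-projective surface, and let $\Delta$ be the unit disc. Consider a holomorphic map $\Delta\setminus\{0\}\to U$ which extends holomorphically to a map from $\Delta$ to a projective compactification of $U$. We call the image of a small positive circle a \textit{boundary loop}. This notion does not depend on the compactification.

\begin{prop}\label{orb}
Let $\varphi:\pi_1(U)\to\Phi$ be a homomorphism under which every boundary loop has finite order. Let $\lambda_1,\dots,\lambda_s$ be boundary loops in $\ker\varphi$. Then $\varphi$ factors through a projective quotient $\Gamma_0$ of $\pi_1(U)$, such that the kernel of $\pi_1(U)\to\Gamma_0$ contains the $\lambda_j$ and is normally generated by boundary loops.
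\end{prop}

\begin{pf}
Choose a smooth projective compactification of $U$ whose boundary is a simple normal crossing divisor $\bigcup D_i$. After blowing up crossing points finitely many times, the discs defining the $\lambda_j$ avoid all crossing points. Then each $\lambda_j$ is conjugate to a power of the small loop $\gamma_i$ around some $D_i$. Let $k_i$ be the order of $\varphi(\gamma_i)$, and let $\Gamma_0$ be the quotient of $\pi_1(U)$ by the relations $\gamma_i^{k_i}=1$. It remains to see that $\Gamma_0$ is projective. This is known (see~\cite[Proposition~2.2]{JL}, which builds on~\cite{HW}, and compare~\cite[\S2.3]{BK}), and we recall the argument.

The group $\Gamma_0$ is the fundamental group of the smooth orbifold obtained by taking a $k_i$-th root of each $D_i$. Let $\mathcal V=\mathcal O\oplus\bigoplus_i\mathcal O(D_i/k_i)$. The projective bundle $\PP(\mathcal V^{\oplus3})$ has orbifold fundamental group $\Gamma_0$. Its underlying space is projective, since a power of $\mathcal O(1)$ descends to a relatively ample line bundle. No non-trivial element of a local group acts on $\mathcal V$ by a scalar, so the points of $\PP(\mathcal V^{\oplus3})$ with non-trivial isotropy form a set of codimension at least $3$. Removing this set does not change the fundamental group. A general linear section of dimension $2$ avoids this set, so it is a smooth projective surface with fundamental group $\Gamma_0$.
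\end{pf}

\subsection{A family of curves with marked points}

Let $Y$ be a smooth projective surface with $\pi_1(Y)=\Pi$. Blowing up the base points of a sufficiently ample Lefschetz pencil gives a fibration $\mathcal C\to\PP^1$ with a section $\Sigma$, a morphism $\mathcal C\to Y$, and smooth fibers of genus $g\geq2$ with $2g>b_1(Y)$. Let $\Omega\subset\PP^1$ be the set of regular values, and let $S$ be a smooth fiber. We use the following classical facts. The map $\pi_1(S)\to\Pi$ is surjective, its kernel is normally generated by the vanishing cycles, and the homology classes of these cycles are all conjugate under the monodromy up to sign. Since $2g>b_1(Y)$, the vanishing cycles are non-separating. So each singular fiber is irreducible with one node.

For a curve $B$ over $\PP^1$ we write $\mathcal C_B=\mathcal C\times_{\PP^1}B$, and we denote by $C_b$ its fiber over $b$. Fix a multiple $n\geq16g$ of $6$. A pair $(C_b,P_b)$, where $P_b$ is an effective Cartier divisor of degree $n$ on $C_b$, will be called
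\begin{itemize}
\item \textit{regular} if $C_b$ is smooth and $P_b$ is reduced;
\item \textit{a $k$-collision}, for $k=2,3$, if $C_b$ is smooth and $P_b$ has one point of multiplicity $k$, its other points being simple;
\item \textit{nodal} if $C_b$ is singular and $P_b$ is reduced and avoids the node.
\end{itemize}

\begin{prop}\label{family}
There are a smooth projective curve $B$ of genus at least $2$, a finite morphism $B\to\PP^1$, and a relative effective Cartier divisor $\mathcal P\subset\mathcal C_B$ of degree $n$, with the following properties.
\begin{enumerate}
\item The pairs $(C_b,P_b)$ are regular over a dense Zariski open set $B^\circ$. Each other pair is a $2$-collision, a $3$-collision, or nodal.
\item The map $\pi_1(B^\circ)\to\pi_1(\Omega)$ is surjective. If $(S,P)$ is a regular pair, the monodromy of $\pi_1(B^\circ)$ is transitive on isotopy classes of $k$-discs, for $k=2,3$.
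\item There is a $3$-collision, and there is a $2$-collision whose local monodromy is a half twist.
\item There is a monodromy invariant homomorphism $\chi:\pi_1(S\setminus P)\to\mu$ sending meridians to $\zeta$, whose value on the vanishing cycle of each nodal pair has order $2$ or $3$. Both orders occur above each critical value of the pencil.
\end{enumerate}
\end{prop}

The delicate condition is the last one. A Dehn twist along a vanishing cycle in $\ker\chi$ would in general have infinite order in $\aut(W)$, so we must avoid all such degenerations.

\medskip
\begin{pf}
\textit{Step 1. A first base change.}
By Riemann's existence theorem there is a connected cover $B_0\to\PP^1$ of degree $5$ and genus at least $2$ with the following ramification. Above each critical value of the pencil it has two points, of ramification indices $2$ and $3$, and it is also branched over some points of $\Omega$. Let $B_0^\circ$ be the preimage of $\Omega$. As $5$ is prime, $B_0^\circ\to\Omega$ factors through no non-trivial unramified cover. So $\pi_1(B_0^\circ)\to\pi_1(\Omega)$ is surjective.

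Let $b\in B_0\setminus B_0^\circ$ have ramification index $e$. Let $\Delta_b$ be a small disc around $b$, let $\Delta_b^*=\Delta_b\setminus\{b\}$, and let $\delta$ be the vanishing cycle. Since $\delta$ is non-separating, the fundamental group of a nearby fiber has a character $\tau_b$ of order $e$ such that $\tau_b(\delta)$ has order $e$. The local monodromy is the $e$-th power of a Dehn twist, so it fixes $\tau_b$. We may thus regard $\tau_b$ as a family of flat line bundles of order $e$ on the fibers over $\Delta_b^*$.

\smallskip
\noindent\textit{Step 2. A twisted Jacobian.}
Let $J=\pic^0(\mathcal C_{B_0}/B_0)$, a smooth group scheme over $B_0$. It is open in the compactified Jacobian $\bar J$, which is projective, and each fiber of $J$ is dense in the corresponding fiber of $\bar J$ (see~\cite{AIK,AK}). The two agree over $B_0^\circ$, so $\bar J\setminus J$ has codimension at least $2$.

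Define a compact complex space $\bar J'\to B_0$ by gluing each $\bar J|_{\Delta_b}$ to $J|_{B_0^\circ}$, over $\Delta_b^*$, by the translation $L'\mapsto L'\otimes\tau_b$. Let $J'\subset\bar J'$ be the smooth open set obtained in the same way from $J$. Its complement is analytic of codimension at least $2$.

We claim that $\bar J'$ is projective. Let $\mathcal H$ be an ample line bundle on $\bar J$. By the theorem of the square, $\mathcal H^6$ and its translate by $\tau_b$ are isomorphic on each fiber over $\Delta_b^*$. They then differ by the pullback of a line bundle on $\Delta_b^*$, so they are isomorphic over $\Delta_b^*$. Hence the copies of $\mathcal H^6$ glue to a line bundle on $\bar J'$ which is relatively ample over $B_0$. Twisting it by a sufficiently ample line bundle on $B_0$ proves the claim.

Since $\tau_b^6$ is trivial, the map $L\mapsto L^6$ on $J|_{B_0^\circ}$ extends to a holomorphic, hence algebraic, map $J'\to J$.

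\smallskip
\noindent\textit{Step 3. Choice of a line bundle.}
Fix $b_0\in B_0^\circ$ and put $C=C_{b_0}$. The space of reduced divisors of degree $n$ on $C$ has as fundamental group the braid group ${\rm Br}_n(C)$. Its map to $\pic^n(C)$ is smooth and surjective with irreducible fibers. By~\cite[Lemma~1.5]{Nori}, for a general $\mathcal M\in\pic^n(C)$ the fundamental group of the set of reduced divisors in $|\mathcal M|$ maps onto the kernel of ${\rm Br}_n(C)\to H_1(C,\Z)$. This kernel is transitive on isotopy classes of $k$-discs for $k=2,3$. Indeed, ${\rm Br}_n(C)$ is transitive, and the stabilizer of a $k$-disc maps onto $H_1(C,\Z)$, as one sees by moving a point outside the disc. Fix such an $\mathcal M$, and choose $L_0\in\pic^0(C)$ with $L_0^6(n\Sigma)=\mathcal M$.

Apply Lemma~\ref{curve} to $\bar J'$, with open set $J|_{B_0^\circ}$, closed set $\bar J'\setminus J'$ and point $(b_0,L_0)$. We obtain a complete curve $B_1\to J'$. Let $B_1^\circ$ be the preimage of $B_0^\circ$. Then $\pi_1(B_1^\circ)\to\pi_1(B_0^\circ)$ is surjective, and each $b\in B_1^\circ$ comes with a line bundle $L_b$ on $C_b$. Since our family has a section, the composite $B_1\to J'\to J$ is represented by a line bundle $\mathcal N$ on $\mathcal C_{B_1}$. We have $\mathcal N|_{C_b}=L_b^6$ for $b\in B_1^\circ$.

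\smallskip
\noindent\textit{Step 4. Choice of the divisors.}
Let $V\to B_1$ be the projective bundle whose fiber over $b$ is the linear system of $\mathcal N(n\Sigma)|_{C_b}$. Let $V^\circ\subset V$ be the set of regular pairs. These linear systems are very ample, and on smooth fibers every effective divisor of degree $4$ imposes independent conditions on them. So there is a closed set $Z\subset V$ of codimension at least $2$ outside of which every pair is regular, a $2$-collision, or nodal. There is also a $3$-collision $v\in V$. Near a $2$-collision, the two points that collide have an equation $u^2+a_1u+a_2=0$, where $(a_1,a_2)$ is a local submersion from $V$ to $\C^2$. So a disc transverse to $V\setminus V^\circ$ at such a point has a half twist as monodromy.

Apply Lemma~\ref{curve} to $(V,V^\circ,Z,v)$. We obtain a curve $B\to V$, and we let $\mathcal P$ be the pullback of the universal divisor. As $B$ dominates $B_0$, its genus is at least $2$. Properties (1) and (3) hold by construction. Property (2) holds because $\pi_1(B^\circ)$ maps onto $\pi_1(V^\circ)$, which maps onto $\pi_1(B_1^\circ)$, and because $|\mathcal M|$ is a fiber of $V$.

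\smallskip
\noindent\textit{Step 5. The character.}
For a point $(b,P)$ of $V^\circ$, the bundle $L_b(\frac n6\Sigma)$ is a sixth root of $\mathcal O(P)$. It defines a cyclic cover of $C_b$ branched along $P$, hence a character $\chi$ sending meridians to $\zeta$. This character varies continuously on $V^\circ$, so it is monodromy invariant.

Consider a nodal pair lying above $b'\in B_0\setminus B_0^\circ$. By the definition of $J'$, for nearby points $b\in B_1^\circ$ we have $L_b=L'_b\otimes\tau_{b'}$. Here $L'$ is a line bundle defined on the family over a whole disc, including the singular fiber, and $L'^6\cong\mathcal N$ there. The divisors stay away from the node. So the cover defined by $L'(\frac n6\Sigma)$ is unramified over a contractible neighborhood of the node, and its character is trivial on the vanishing cycle $\delta$. Therefore $\chi(\delta)=\tau_{b'}(\delta)^{\pm1}$, whose order is the ramification index of $b'$. Since $B\to B_0$ is surjective, this proves (4).
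\end{pf}

\subsection{Proof of Theorem \ref{B}}

Take the family of Proposition~\ref{family}. Let $U$ be the complement of $\mathcal P$ in the part of $\mathcal C_B$ lying over $B^\circ$, and let $\pi=\pi_1(S\setminus P)$. Since $B^\circ$ is aspherical, we have a short exact sequence
$$1\longrightarrow\pi\longrightarrow\pi_1(U)\longrightarrow\pi_1(B^\circ)\longrightarrow1 .$$
Let $W=\pi/K$ be the group of Lemma~\ref{W}. The map $\pi\to\Pi$ extends to $\pi_1(U)$ thanks to the morphism $U\to Y$, and $\chi$ is invariant under conjugation by $\pi_1(U)$. Hence $K$ is normal in $\pi_1(U)$, and conjugation defines
$$\varphi:\pi_1(U)\longrightarrow\aut(W).$$
As $W$ has trivial center, $\pi\cap\ker\varphi=K$.

\begin{lemma}\label{finite}
Every boundary loop of $U$ has finite order under $\varphi$.
\end{lemma}

\begin{pf}
Let the loop be given by $\alpha:\Delta\to\mathcal C_B$, and let $b\in B$ be the image of $\alpha(0)$. If $b\in B^\circ$, the loop is a power of a meridian and Lemma~\ref{W} applies.

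Suppose that $b\notin B^\circ$. Pull the family back to $\Delta$, and regard $\alpha$ as an additional marked point $*$. Conjugation by the loop is the monodromy action on $\pi_1(S\setminus P,*)$. By stable reduction, a power of this monodromy is a product of Dehn twists along the disjoint vanishing cycles of a family of stable pointed curves. Forgetting the marked points contracts the central fiber of that family onto $C_b$. A node lying over a smooth point of $C_b$ gives a vanishing cycle which bounds a disc containing at most three points of $P$. No point of $P$ tends to a node of $C_b$, so a node lying over such a point gives a curve isotopic in $S\setminus P$ to the vanishing cycle of $C_b$.

Each of these curves $c$ is trivial in $\Pi$, and either $c$ is trivial in $\pi$ or $\chi(c)\neq1$. By Lemma~\ref{W}, $c^6\in K$. The sixth power of the twist along $c$ changes a loop only by inserting conjugates of $c^{\pm6}$, so it acts trivially on $W$. As the twists commute, the lemma follows.
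\end{pf}

We now list the boundary loops to be killed. Let $b\in B\setminus B^\circ$, and let $t$ be a local coordinate at $b$. At a collision, complete $t$ to coordinates $(t,u)$ centered at the multiple point. Then $\mathcal P$ is locally contained in a region $|u|^3\leq{\rm const}\cdot|t|$. At a node, write $\mathcal C_B$ locally as $uu'=t^j$. In both cases the formula
$$(t,u)=(s_1s_2^3,\ s_2)$$
defines a holomorphic map from a small bidisc to $\mathcal C_B$, which sends the set $s_1s_2\neq0$ into $U$. Let $a_b$ be the loop in which $t$ turns once and $u$ is fixed. Let $c_b$ be the loop in which $u$ turns once and $t$ is fixed. These loops commute. Using monomial curves in the bidisc, we see that $a_b^{\,l}c_b^{\,m}$ is a boundary loop whenever $l>3m\geq0$.

The curve $c_b$ bounds a $k$-disc if $b$ is a $k$-collision, and it is the vanishing cycle if $b$ is nodal. Let $e_b\in\{2,3\}$ be the order of $\chi(c_b)$. By Lemma~\ref{W}, $c_b^{\,e_b}\in K$. The following boundary loops therefore lie in $\ker\varphi$:
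\begin{enumerate}
\item[(i)] the sixth power of a small loop around each component of $\mathcal P$;
\item[(ii)] the loops $a_b^{\,l}$ and $a_b^{\,l}c_b^{\,e_b}$ for each $b\in B\setminus B^\circ$, where $l>9$ is a fixed multiple of the orders of all the $\varphi(a_b)$;
\item[(iii)] the loop $a_b^3$, for one $2$-collision $b$ whose monodromy is a half twist.
\end{enumerate}
To justify (iii), take the base point on the boundary of the $2$-disc, and let $x,y$ be a geometric basis. Up to inversion, $a_b$ acts by the half twist $\sigma$ given by $\sigma(x)=xyx^{-1}$ and $\sigma(y)=x$. It fixes $xy$ and all loops outside the disc, and $\sigma^3(y)=(xy)x(xy)^{-1}$. So $\sigma^3$ induces the identity on a quotient of $\pi$ if and only if $xyx=yxy$ in that quotient. This holds in $W$ by Lemma~\ref{W}.

By Lemma~\ref{finite} we may apply Proposition~\ref{orb} to these loops. We obtain a projective group $\Gamma_0$. Let $H\lhd\Gamma_0$ be the image of $\pi$. Since $\varphi$ factors through $\Gamma_0$, the map $\pi\to W$ factors through $H$.

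\medskip
\noindent\textit{The group $H$ is Euclidean.}
Meridians have order $6$ by (i). By (ii), $c_b^{\,e_b}=1$ in $H$ for all $b$. This gives $(xy)^3=1$ for one $2$-disc and $(xyz)^2=1$ for one $3$-disc. By (iii), the relation $xyx=yxy$ holds for the geometric bases of one $2$-disc. The kernel of $\pi\to H$ is monodromy invariant, so these relations hold for all discs by Proposition~\ref{family}(2).

\medskip
\noindent\textit{The structure of $H$.}
Let $N^+\subset H$ be generated by the meridians, and let $N=N^+\cap\ker\chi$. We have surjections $\pi_1(S)\to H/N^+\to\Pi$. By Proposition~\ref{family}(2), the kernel of the first one is invariant under the whole monodromy group of the pencil. The vanishing cycles attached to a given critical value form one orbit of this group. By (ii) and Proposition~\ref{family}(4), both their squares and their cubes are trivial in $H/N^+$. So all vanishing cycles are trivial there, and $H/N^+=\Pi$.

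Thus $N$ is the kernel of $H\to\mu\times\Pi$, that is, the image of $\pi_0$. By Proposition~\ref{nil}, $N$ is nilpotent of class at most $2$, and $\pi_0\to N^{ab}$ factors through $M$. Conversely, $\pi_0\to M$ factors through $N^{ab}$, because $H$ maps onto $W$. Hence $H/[N,N]=W$.

Let $G$ be the kernel of $\chi$ in $H$. It is finitely generated, being of index $6$ in a quotient of $\pi$. We have $G/N\cong\Pi$, and $G/[N,N]\cong\Z^r\wr\Pi$ with $r=2(2g+n-2)$ by Lemma~\ref{W}.

\medskip
\noindent\textit{The quotient.}
Since $\chi$ is invariant, $G$ is normal in $\Gamma_0$, and $H/G\cong\mu$ is central in $\Gamma_0/G$. A boundary loop of $U$ projects to a power of a loop around a puncture of $B^\circ$, and by (ii) a positive power of each such loop has been killed. So $\Gamma_0/H$ is the fundamental group of a closed orbifold with underlying surface $B$. It has a finite index subgroup which is a surface group. The central extension by $\mu$ splits over any subgroup $Q$ of index $6$ in this surface group, since restriction multiplies its class by $6$. Let $\Gamma\subset\Gamma_0$ be the preimage of a lift of $Q$ to $\Gamma_0/G$. Then $\Gamma$ has finite index in $\Gamma_0$, so it is projective, and $\Gamma/G\cong Q$. This proves Theorem~\ref{B}, and with it Theorem~\ref{A}. \hfill$\Box$

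\section{Solvable groups and K\"ahler groups}\label{s4}

\subsection{Characters and lamplighter groups}

Let $G$ be a finitely generated group and $k$ an algebraically closed field. We put
$$\mathscr V(G,k)=\{\psi\in\Hom(G,k^\times)\ ;\ \dim Z^1(G,k_\psi)\geq2\}.$$
This set is defined by the vanishing of minors of the Fox matrix of a presentation of $G$, which may have infinitely many rows. So it is Zariski closed and defined over the prime field. A character $\psi\neq1$ belongs to it if and only if $H^1(G,k_\psi)\neq0$. Equivalently, $G$ acts on the affine line over $k$ with linear part $\psi$ and without fixed point. By a \textit{coset} we mean a translate of a subtorus of positive dimension of $\Hom(G,k^\times)$.

\begin{lemma}\label{lamp}
If $\mathscr V(G,k)$ contains a coset, then a finite index subgroup of $G$ maps onto $(\Z/p\Z)\wr\Z$ for some prime $p$.
\end{lemma}

\begin{pf}
There are a character $\psi$ and a non-zero homomorphism $\nu:G\to\Z$ such that $\psi t^\nu\in\mathscr V(G,k)$ for all $t\in k^\times$. The relevant minors then vanish in $R_0[t^{\pm1}]$, where $R_0$ is the finitely generated ring spanned by the values of $\psi$. Reduce modulo a maximal ideal of $R_0$. The residue field $\mathbb F$ is finite, say of characteristic $p$. We get an action of $G$ on the affine line over $\mathbb F(t)$, with linear part $\bar\psi t^\nu$ and without fixed point. Its image is not Abelian, so some commutator acts as a non-zero translation. The image of the finite index subgroup $\ker\bar\psi$ is thus of the form $A\rtimes\langle t^a\rangle$ with $a\geq1$ and $A\neq0$. The $\mathbb F_p[t^{\pm a}]$-module $A$ is finitely generated and torsion-free, hence free. So $A\rtimes\langle t^a\rangle$ maps onto $(\Z/p\Z)\wr\Z$.
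\end{pf}

We will need the following result~\cite[Theorem~D]{Ros}.

\begin{main}[Roseblade]\label{ros}
Let a group act on a finitely generated free Abelian group $A_0$, and let $A_f$ be the subgroup of elements with finite orbit. Let $k_0$ be a field and $\mathfrak p_0$ an invariant prime ideal of $k_0[A_0]$ such that $A_0$ embeds in $k_0[A_0]/\mathfrak p_0$. Then $\mathfrak p_0$ is generated by $\mathfrak p_0\cap k_0[A_f]$.
\end{main}

\begin{lemma}\label{orbit}
Let $G$ be a finitely generated normal subgroup of a group $\Gamma$. If $\mathscr V(G,k)$ contains no coset, then every $\psi\in\mathscr V(G,k)$ has a finite $\Gamma$-orbit.
\end{lemma}

\begin{pf}
Let $k_0$ be the prime field of $k$. Let $\mathfrak p\subset k_0[G^{ab}]$ be the prime ideal of a $k_0$-irreducible component of $\mathscr V(G,k)$ containing $\psi$. Its stabilizer $\Gamma_1$ has finite index in $\Gamma$, and acts on the image $A$ of $G$ in $k_0[G^{ab}]/\mathfrak p$. The character $\psi$ factors through $A$. Let $A_0$ be a characteristic torsion-free subgroup of finite index of $A$, and let $\mathfrak p_0$ be the kernel of $k_0[A_0]\to k_0[G^{ab}]/\mathfrak p$.

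In the notation of Theorem~\ref{ros}, the group $A_0/A_f$ is torsion-free, and the zero set of $\mathfrak p_0$ is invariant under $\Hom(A_0/A_f,k^\times)$. Suppose that $A_f\neq A_0$. Then this zero set contains a coset. Restriction of characters from $A$ to $A_0$ is a finite morphism which maps the zero set of $\mathfrak p$ onto that of $\mathfrak p_0$. So the zero set of $\mathfrak p$ contains a component of the preimage of this coset. That component is again a coset, a contradiction. Hence all $\Gamma_1$-orbits in $A_0$, and therefore in $A$, are finite. As $A$ is finitely generated, the lemma follows.
\end{pf}

Let $G\lhd\Gamma$, and let $\psi\neq1$ be a character of $G$ with stabilizer $\Gamma_\psi$. This group contains $G$ and acts on cocycles by $(\gamma c)(x)=c(\gamma^{-1}x\gamma)$. It fixes the coboundary $\psi-1$, so we get an exact sequence of $\Gamma_\psi$-modules
\begin{equation}\label{ext}
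0\longrightarrow k\longrightarrow Z^1(G,k_\psi)\longrightarrow H^1(G,k_\psi)\longrightarrow0 .
\end{equation}

\begin{lemma}\label{split}
The group $G$ acts on $H^1(G,k_\psi)$ by the character $\psi^{-1}$. No non-zero subspace of $H^1(G,k_\psi)$ has a $G$-equivariant lift in \eqref{ext}. If $\psi$ has infinite order, the same holds for lifts equivariant under a finite index subgroup $G'$ of $G$.
\end{lemma}

\begin{pf}
For $h\in G$, the cocycle identity gives $hc=\psi(h)^{-1}\big(c+c(h)(\psi-1)\big)$. This proves the first assertion. It also shows that a cocycle $c$ in a $G'$-equivariant lift vanishes on $G'$, which settles the case $G'=G$. In general, the orbit of $0$ under the affine action of $G$ defined by $c$ is then finite and invariant under $\psi(G')$. If $\psi$ has infinite order, this orbit is $\{0\}$ and $c=0$.
\end{pf}

\subsection{Applying Bogomolov's Theorem}

We use two further results. For the first one, see~\cite{Gro} and~\cite[Theorem~1.2]{BC}. For the second one, see~\cite{Bog}.

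\begin{main}[Groves]\label{gro}
A finitely generated solvable group which is not virtually nilpotent has a finite index subgroup with a homomorphism to $k\rtimes k^\times$, for some field $k$, whose image is not virtually nilpotent.
\end{main}

\begin{main}[Bogomolov]\label{bog}
For an Abelian variety over a number field and a prime $\ell$, the image of the Galois group acting on the $\ell$-adic Tate module contains an open subgroup of the group $\Z_\ell^\times$ of homotheties.
\end{main}

\begin{pf}[Proof of Theorem \ref{C}]
Let $G$ be normal in the projective group $\Gamma$. By Theorem~\ref{gro}, after replacing $G$ by a characteristic subgroup of finite index, there are an algebraically closed field $k$ and a character $\psi\in\mathscr V(G,k)$ of infinite order. By Lemma~\ref{lamp}, the first assertion will follow if we find a coset in $\mathscr V(G',k')$ for some finite index subgroup $G'$ and some field $k'$. By Lemma~\ref{orbit}, we may assume that $\Gamma_\psi$ has finite index in $\Gamma$.

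Choose a finite index subgroup $\Gamma_1\subset\Gamma_\psi$ whose image in $GL(H^1(G,k_\psi))$ has connected Zariski closure, and put $G'=G\cap\Gamma_1$. Let $E$ be an irreducible $\Gamma_1$-submodule of $H^1(G,k_\psi)$, of dimension $m$. Its preimage in \eqref{ext} is a representation $\rho$ of $\Gamma_1$. By Lemma~\ref{split}, $\rho$ is a non-split extension of $E$ by the trivial representation.

The matrix entries of $\rho$ generate a finitely generated domain. Such a domain embeds in the ring of integers $\mathcal O$ of a non-Archimedean local field: complete it at a closed point where it is smooth over its prime ring, and give algebraically independent values to the local coordinates. Let $\ell$ be the residue characteristic of $\mathcal O$, and let $k'$ be an algebraic closure of its fraction field. Now $\rho$ extends continuously to the profinite completion $\widehat\Gamma_1$.

By spreading out and specializing, we may write $\Gamma_1=\pi_1(X(\C))$, with $X$ smooth and projective over a number field and having a rational point. The Galois group then acts on $\widehat\Gamma_1$. The maximal torsion-free Abelian pro-$\ell$ quotient of $\widehat\Gamma_1$ is the Tate module of the Albanese variety of $X$. For some $q\geq1$, the character $(\det E)^q$ factors through this quotient. By Theorem~\ref{bog} there is $a\geq1$ with the following property: for every integer $j\equiv1$ modulo $\ell^a$, some continuous automorphism $\sigma_j$ of $\widehat\Gamma_1$ acts on the Tate module as multiplication by $j$.

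Let $\rho_j$ be the restriction of $\rho\circ\sigma_j$ to $\Gamma_1$. Since $\sigma_j(\Gamma_1)$ is dense in $\widehat\Gamma_1$, the images of $\rho_j$ and $\rho$ have the same Zariski closure. So $\rho_j$ is a non-split extension of an irreducible $k'$-representation $E_j$ by the trivial one. The Zariski closure of $\Gamma_1$ in $GL(E_j)$ is connected and reductive, and
$$(\det E_j)^q=(\det E)^{qj}.$$

The group $G'$ is finitely generated and has no non-Abelian free subgroup. By the Tits alternative~\cite{Tits}, its image in $GL(E_j)$ is virtually solvable. A closed virtually solvable normal subgroup of a connected reductive group is central. So $G'$ acts on $E_j$ by a character, which we write $\psi_j^{-1}$. Comparing determinants gives
\begin{equation}\label{pow}
\psi_j^{mq}=\psi^{mqj}.
\end{equation}
In particular $\psi_j\neq1$. If $\rho_j$ were split over $G'$, the eigenspace of $\psi_j^{-1}$ would be a $\Gamma_1$-invariant complement to the trivial subrepresentation. So $\rho_j$ is not split over $G'$, which means that $\psi_j\in\mathscr V(G',k')$.

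By \eqref{pow}, all the characters $\psi^j$ with $j\equiv1$ modulo $\ell^a$ lie in the union of the translates of $\mathscr V(G',k')$ by the finitely many characters of order dividing $mq$. Their Zariski closure is a translate of an algebraic subgroup of positive dimension, because $\psi$ has infinite order. Each of its irreducible components lies in a single translate of $\mathscr V(G',k')$. Hence $\mathscr V(G',k')$ contains a coset, as required.

Let now $G_1\subset G$ be a finite index subgroup mapping onto $(\Z/p\Z)\wr\Z$, and let $G_2$ be the kernel of the induced map $G_1\to\Z$. Suppose that $G_1$ is finitely presented. By~\cite[Theorem~A]{BS}, it is then an HNN extension with a finitely generated base contained in $G_2$. This extension is ascending, since $G_1$ has no non-Abelian free subgroup. So $G_2$ is an increasing union of conjugates of the base. Their images in $\bigoplus_\Z\Z/p\Z$ are finite groups of the same order, and these cannot exhaust an infinite group. Thus $G$ is not finitely presented.
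\end{pf}

\subsection{Metabelian normal subgroups}

\begin{pf}[Proof of Theorem \ref{D}]
Suppose that $G$ is a finitely generated metabelian normal subgroup of a K\"ahler group $\Gamma$, and that $G$ maps onto $\Z\wr\Z$. Let $A=[G,G]$, an Abelian normal subgroup of $\Gamma$. We will show that $H^2(\Gamma,\C)$ is infinite-dimensional, which is impossible since $\Gamma$ is finitely presented.

For each $q\geq2$, let $\psi$ be a complex character of $G$ of order $q$ pulled back by $G\to\Z\wr\Z\to\Z$. Then $H^1(G,\C_\psi)\neq0$, and $\Gamma_\psi$ has finite index in $\Gamma$. Let $E_0$ be an irreducible $\Gamma_\psi$-submodule of $H^1(G,\C_\psi)$. By Lemma~\ref{split}, $H^1(\Gamma_\psi,E_0^*)\neq0$. Let $E$ be the representation of $\Gamma$ induced by $E_0^*$. It is irreducible by Clifford theory, and $H^1(\Gamma,E)\neq0$ by Shapiro's lemma.

The group $G$ acts on $E$ as a sum of characters of order $q$. So $H^0(G/A,E)=H^1(G/A,E)=0$, and therefore $H^1(\Gamma/A,E)=0$. Hence the restriction map $H^1(\Gamma,E)\to\Hom_\Gamma(A,E)$ is injective. The same holds for $E^*$.

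By the hard Lefschetz theorem for semisimple local systems on compact K\"ahler manifolds~\cite[\S2]{Sim}, there are $\alpha\in H^1(\Gamma,E)$ and $\beta\in H^1(\Gamma,E^*)$ with $\alpha\cup\beta\neq0$ in $H^2(\Gamma,\C)$. The restriction of this class to $A$ is the alternating form
$$\omega_q(a,a')=\langle\alpha(a),\beta(a')\rangle-\langle\alpha(a'),\beta(a)\rangle .$$
We claim that $\omega_q\neq0$. The image of $(\alpha,\beta):A\otimes\C\to E\oplus E^*$ is a submodule which maps onto both factors. If it is the whole of $E\oplus E^*$, the claim is clear. Otherwise it is the graph of an isomorphism $\iota:E\to E^*$, and $\beta=\iota\alpha$ by the injectivity of restriction. By Schur's lemma, $\iota$ is symmetric or skew-symmetric. The first case would give $\alpha\cup\beta=0$. So $\iota$ is skew-symmetric, and $\omega_q(a,a')=2\langle\alpha(a),\iota\alpha(a')\rangle$ is not identically zero.

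For every $a'$, the function $\omega_q(\cdot,a')\in\Hom(A,\C)$ is a sum of eigenvectors of $G$ whose characters have order $q$. The forms $\omega_q$, for $q\geq2$, are therefore linearly independent. So are the corresponding classes in $H^2(\Gamma,\C)$.
\end{pf}

\begin{thebibliography}{00}

\bibitem{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman, \emph{Irreducibility of the compactified Jacobian}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, (1977), 1--12.

\bibitem{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math.~{\bf 35}, (1980), 50--112.

\bibitem{ABCKT} J.~Amor\'os, M.~Burger, K.~Corlette, D.~Kotschick and D.~Toledo, \emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys Monogr.~{\bf 44}, Amer. Math. Soc., (1996).

\bibitem{Ara} D.~Arapura, \emph{Toward the structure of fibered fundamental groups of projective varieties}, J. \'Ec. polytech. Math.~{\bf 4}, (2017), 595--611.

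\bibitem{AN} D.~Arapura and M.~Nori, \emph{Solvable fundamental groups of algebraic varieties and K\"ahler manifolds}, Compositio Math.~{\bf 116}, (1999), 173--188.

\bibitem{ADKY} D.~Auroux, S.~Donaldson, L.~Katzarkov and M.~Yotov, \emph{Fundamental groups of complements of plane curves and symplectic invariants}, Topology~{\bf 43}, (2004), 1285--1318.

\bibitem{BS} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv.~{\bf 53}, (1978), 258--278.

\bibitem{Bog} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris~{\bf 290}, (1980), 701--703.

\bibitem{BK} F.~Bogomolov and L.~Katzarkov, \emph{Complex projective surfaces and infinite groups}, Geom. Funct. Anal.~{\bf 8}, (1998), 243--272.

\bibitem{BC} E.~Breuillard and Y.~de Cornulier, \emph{On conjugacy growth for solvable groups}, Illinois J. Math.~{\bf 54}, (2010), 389--395.

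\bibitem{Cat} F.~Catanese, \emph{Fibred K\"ahler and quasi-projective groups}, Adv. Geom., Special Issue, (2003), S13--S27.

\bibitem{Del} T.~Delzant, \emph{L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann.~{\bf 348}, (2010), 119--125.

\bibitem{EK} H.~Esnault and M.~Kerz, \emph{Arithmetic subspaces of moduli spaces of rank one local systems}, Camb. J. Math.~{\bf 8}, (2020), 453--478.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer-Verlag, (1988).

\bibitem{Gro} J. R. J.~Groves, \emph{Soluble groups with every proper quotient polycyclic}, Illinois J. Math.~{\bf 22}, (1978), 90--95.

\bibitem{HW} W.~Hu and P.~Wu, \emph{Projective surfaces with infinite fundamental group and trivial profinite completion}, arXiv:2611.17847, (2026).

\bibitem{JL} T.~Jiang and J.~Li, \emph{Projective realizations of K\"ahler groups}, arXiv:2611.39577, (2026).

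\bibitem{Kap} M.~Kapovich, \emph{On normal subgroups in the fundamental groups of complex surfaces}, arXiv:math/9808085, (1998).

\bibitem{Nic} F.~Nicol\'as, \emph{On finitely generated normal subgroups of K\"ahler groups}, arXiv:2102.01128, (2021).

\bibitem{Nori} M.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup.~{\bf 16}, (1983), 305--344.

\bibitem{Ros} J. E.~Roseblade, \emph{Prime ideals in group rings of polycyclic groups}, Proc. London Math. Soc.~{\bf 36}, (1978), 385--447.

\bibitem{Sim} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES~{\bf 75}, (1992), 5--95.

\bibitem{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra~{\bf 20}, (1972), 250--270.

\end{thebibliography}
\end{document}
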